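\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\cC{\mathcal{C}}
\def\cG{\mathcal{G}}
\def\om{\omega}
\def\Om{\Omega}
\def\de{\delta}
\def\var{\varepsilon}
\def\dd{\,\mathrm{d}}

\begin{document}

\title[Intermittency in arbitrary random networks]{Intermittent synchronization under Markov perturbations of arbitrary finite-state random networks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Berger, Qian, Wang and Yi described the effect of small intrinsic noise on a synchronized finite-state random network. This paper drops the assumption that the network is synchronized. An arbitrary network has a random attractor whose ergodic components have sizes $r_1,\ldots,r_d$. Under a Markov perturbation of size $\var$, the invariant distribution is shown to be close to a mixture, with non-random weights $\pi_a$, of the uniform distributions on these components. Two independent trajectories then agree with probability close to $\sum_a\pi_a^2/r_a$. For general ergodic extrinsic noise this holds under a sharp first-order condition, which is automatic for synchronized networks. If the extrinsic noise is a finite Markov chain, no smoothness or non-degeneracy is needed: the error is $O(\sqrt\var)$ uniformly over all perturbations, and the periods of synchrony obey an explicit mixture of exponential laws up to an error $O(\var)$. Both orders are optimal. A three-state example shows that these conclusions fail for countable Markov chains, even when the perturbation is affine in $\var$.
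\end{abstract}

\maketitle

\section{Introduction}

Individuals that share a random environment can be driven into step by it, while noise private to each individual tends to separate them again. Berger, Qian, Wang and Yi \cite{BQWY} gave a rigorous account of this competition between \emph{extrinsic} and \emph{intrinsic} noise for networks with finitely many states. All three of their main theorems start from a network that, without intrinsic noise, merges all its states. Many networks merge only some states, or none \cite{HQWYY}. For these, intrinsic noise is a singular perturbation. It acts on time scales that diverge as it becomes small, and it can create synchronization as well as destroy it. The purpose of this paper is to describe synchronization and its intermittency for arbitrary networks.

Let $S=\{1,\ldots,k\}$, let $e_1,\ldots,e_k$ be the standard basis of $\R^S$, and let $\Sigma\subset\R^S$ be the set of probability vectors. Write $|\cdot|$ for the $\ell^1$-norm and the induced matrix norm, and $|\cdot|_2$ for the Euclidean norm. A map between finite sets is identified with the $0$-$1$-matrix that pushes distributions forward. The extrinsic noise is an invertible ergodic transformation $\theta$ of a standard probability space $(\Om,\mathcal F,\mu)$.

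A \emph{Markov random network} (MRN) is specified by a measurable family $P(\om)$ of column-stochastic $k\times k$-matrices. Put $P(n,\om)=P(\theta^{n-1}\om)\cdots P(\om)$. Given $\om$, a \emph{trajectory} is a Markov chain with
$$
\P_\om\{X_{n+1}=i\mid X_n=j\}=P(\theta^n\om)_{ij}.
$$
Throughout, $X$ and $Y$ are trajectories with arbitrary initial distributions that are independent under $\P_\om$. A measurable $p:\Om\to\Sigma$ is an \emph{invariant distribution} if $P(\om)p(\om)=p(\theta\om)$ a.e. It is \emph{attracting} if, for a.e.\ $\om$ and all $v\in\Sigma$,
$$
P(n,\theta^{-n}\om)v\to p(\om)\quad\text{and}\quad P(n,\om)v-p(\theta^n\om)\to0\qquad(n\to\infty).
$$
The MRN \emph{converges in distribution} if $P(n,\om)(e_i-e_j)\to0$ a.e.\ for all $i,j$. This is equivalent to having an attracting invariant distribution.

A \emph{deterministic random network} (DRN) is an MRN given by maps $T(\om):S\to S$. It is \emph{synchronized} if, for a.e.\ $\om$, the map $T(n,\om)$ is constant for all large $n$. A \emph{Markov perturbation} of $T$ is a family $\{P_\var:0<\var\le1\}$ of MRN such that, for a.e.\ $\om$,
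$$
|P_\var(\om)-T(\om)|\le\var\quad\forall\, 0<\var\le1 .
$$

For synchronized $T$, Theorems A and B of \cite{BQWY} say that $P_\var$ has an attracting invariant distribution which tends to a random point mass as $\var\to0$, and that $\P_\om\{X_n=Y_n\}$ is close to $1$ for most $n$. Theorem C of \cite{BQWY} assumes in addition a smooth, non-degenerate perturbation. It bounds $\P_\om\{X_n\ne Y_n\}$ by multiples of a power of $\var$, from above on one set of times and from below on another.

For an arbitrary DRN, the role of the random point is taken by the \emph{attractor}
$$
A(\om)=\bigcap\nolimits_{n\ge1}T(n,\theta^{-n}\om)S .
$$
The following facts are checked in Section \ref{sec2}. The size $r=\#A(\om)$ is a.e.\ constant, and $r=1$ exactly when $T$ is synchronized. The network induces bijections $\iota_n(\om):A(\om)\to A(\theta^n\om)$ for all $n\in\Z$. The orbit of each $j\in S$ merges with that of exactly one point $\Pi(\om)j\in A(\om)$. Equip
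$$
\hat\Om=\{(\om,j):j\in A(\om)\}
$$
with the product $\hat\mu$ of $\mu$ and counting measure. Then the map $\hat\theta(\om,j)=(\theta\om,T(\om)j)$ has finitely many ergodic components $\hat\Om_1,\ldots,\hat\Om_d$, and their fibres $A_a(\om)$ have constant sizes $r_a$. Let $u_a(\om)$ be the uniform distribution on $A_a(\om)$, and for $\pi\in\R^d$ put
$$
u_\pi=\sum\nolimits_{a=1}^d\pi_au_a,\qquad \sigma(\pi)=|u_\pi|_2^2=\sum\nolimits_{a=1}^d\frac{\pi_a^2}{r_a}.
$$

Intrinsic noise moves trajectories between the $r$ orbits in the attractor. The corresponding rates form the matrix $G_\var(\om)$ on $\R^{A(\om)}$ defined by
\begin{equation}\label{eqG}
I+\var G_\var(\om)=\iota_1(\om)^{-1}\,\Pi(\theta\om)\,P_\var(\om)\big|_{\R^{A(\om)}} .
\end{equation}
It is a Markov generator with $|G_\var|\le1$. Suppose that $G_\var\to G$ \emph{almost uniformly} as $\var\to0$, that is, uniformly off sets of arbitrarily small measure. By Egorov's theorem this holds for every perturbation that is $C^1$ in $\var$. Define the averaged generators
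\begin{equation}\label{eqGbar}
\bar G(\om)=\lim_{n\to\infty}\frac1n\sum_{l=0}^{n-1}\iota_l(\om)^{-1}G(\theta^l\om)\iota_l(\om),\qquad
Q_{ba}=\frac1{r_a}\int\sum_{i\in A_b(\om),\,j\in A_a(\om)}G(\om)_{ij}\dd\mu .
\end{equation}
Call the perturbation \emph{first-order connected} if $G$ exists and $\bar G(\om)$ has exactly one closed communicating class for a.e.\ $\om$. If $r=1$ then $G_\var=0$, so every Markov perturbation of a synchronized DRN, smooth or not, is first-order connected. The first main result therefore extends Theorems A and B of \cite{BQWY}.

\begin{thmx}\label{thmA}
Let $\{P_\var\}$ be a first-order connected Markov perturbation of an arbitrary DRN. Then exactly one probability vector $\pi$ satisfies $Q\pi=0$, and
\begin{enumerate}
\item for all sufficiently small $\var>0$, $P_\var$ has a unique invariant distribution $p_\var$, and $p_\var$ is attracting;
\item $p_\var\to u_\pi$ almost uniformly as $\var\to0$;
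\item for every $\de>0$ there are $\var_\de>0$ and, for a.e.\ $\om$, a set $E_\de(\om)\subset\N$ of density greater than $1-\de$, such that for each $0<\var<\var_\de$,
$$
\big|\P_\om\{X_n=Y_n\}-\sigma(\pi)\big|<\de\quad\text{for all sufficiently large }n\in E_\de(\om).
$$
\end{enumerate}
Conversely, if $G$ exists and $\bar G$ has several closed classes, then there is a Markov perturbation with the same $G$ that has no attracting invariant distribution for any $\var$.
\end{thmx}

In particular, high-probability synchronization occurs precisely when $\pi$ is concentrated on one component with $r_a=1$. For $T=\mathrm{id}$, the limit in (ii) was obtained by Gonz\'alez-Tokman and Peters \cite{GP1} in their study of random metastable interval maps. Their unperturbed system does not depend on $\om$, and they too impose a first-order condition. The proof of Theorem \ref{thmA} uses the classical method of averaging (see, e.g., \cite{YZ}) in coordinates that move with the attractor.

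First-order connectedness is restrictive. It fails, for instance, when $r>1$ and at least two rare events are needed to pass between orbits of the attractor. The central result of this paper is that the condition can be discarded in the setting of probabilistic Boolean networks \cite{SD}, and more generally under the following assumption.
\begin{itemize}
\item[(M)] $\theta$ is the shift on $\Om=\Xi^{\Z}$ with $\Xi$ finite, $\mu$ is the law of a stationary irreducible Markov chain, and $T(\om)$ and $P_\var(\om)$ depend on $\om_0$ only.
\end{itemize}
Dependence on finitely many coordinates reduces to (M) by recoding.

\begin{thmx}\label{thmB}
Let $\{P_\var\}$ be a Markov perturbation of an arbitrary DRN $T$, and assume {\rm(M)}.
\begin{enumerate}
\item For every $q\ge2$ there is a constant $C$, depending only on $q$, $\mu$ and $T$, such that for every $0<\var\le1$ and every invariant distribution $p_\var$ of $P_\var$,
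$$
\|p_\var-u_{\pi^\var}\|_{L^q(\mu)}\le C\sqrt\var,\qquad\text{where }\ \pi^\var_a=\int\sum\nolimits_{j\in A_a(\om)}p_\var(\om)_j\dd\mu .
$$
\item Suppose that $P_\var$ is analytic at $\var=0$ and converges in distribution for arbitrarily small $\var>0$. Then $\pi=\lim_{\var\to0}\pi^\var$ exists, assertions {\rm(i)--(iii)} of Theorem \ref{thmA} hold, and for a.e.\ $\om$,
$$
|p_\var(\om)-u_\pi(\om)|=O(\var^\gamma)\quad\forall\,\gamma<\tfrac12 .
$$
\end{enumerate}
\end{thmx}

The constant in (i) does not depend on the perturbation, whose transitions may occur on any number of time scales, however long. Up to $O(\var)$, the weights $\pi^\var$ are read off from the stationary law of a homogeneous finite Markov chain (Lemma \ref{lemweights}). In (ii), convergence in distribution is necessary for Theorem \ref{thmA}(i). It holds, for example, whenever each gene of a probabilistic Boolean network is flipped independently with small probability after every update.

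The third result concerns intermittency along individual trajectories. For $m\ge0$ consider the frequency
$$
\Psi_\var(m)=\lim_{n\to\infty}\frac1n\,\#\{0\le l<n: X_l=Y_l,\ X_{l+1}=Y_{l+1},\ \ldots,\ X_{l+m}=Y_{l+m}\}.
$$
Thus $\Psi_\var(0)$ is the fraction of time spent in synchrony. The ratio $\Psi_\var(m)/\Psi_\var(0)$ is the proportion of synchronized times at which synchrony lasts at least $m$ further steps. The probability of deviating from $T$, and its mean on $\hat\Om_a$, are
$$
\eta_\var(\om,j)=1-P_\var(\om)_{T(\om)j,\,j}\le\frac\var2,\qquad \lambda_a^\var=\frac1{r_a}\int_{\hat\Om_a}\eta_\var\dd\hat\mu .
$$

\begin{thmx}\label{thmC}
Let $\{P_\var\}$ be a Markov perturbation of an arbitrary DRN, and consider those $\var$ for which $P_\var$ converges in distribution. Then $\Psi_\var(m)$ exists $\P_\om$-a.s.\ for a.e.\ $\om$, and is a constant independent of the initial distributions.
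\begin{enumerate}
\item If $r_a=1$ and $\lambda_a^\var=0$ for some $a$, then a.s.\ $X_n=Y_n$ for all large $n$. In every other case $1/k\le\Psi_\var(0)<1$, so synchrony and asynchrony alternate forever, each with positive frequency.
\item Under {\rm(M)} there is a constant $C$, depending only on $\mu$ and $T$, such that
$$
\sup_{m\ge0}\Big|\Psi_\var(m)-\sum\nolimits_{a=1}^d\frac{(\pi_a^\var)^2}{r_a}\,e^{-2m\lambda_a^\var}\Big|\le C\var .
$$
\item For general ergodic noise, suppose that the perturbation is first-order connected, and that $\eta_\var/\alpha_\var\to\beta$ in $L^1(\hat\mu)$ for some positive numbers $\alpha_\var\to0$. With $\beta_a$ the mean of $\beta$ on $\hat\Om_a$,
$$
\lim_{\var\to0}\Psi_\var(\lfloor t/\alpha_\var\rfloor)=\sum\nolimits_{a=1}^d\frac{\pi_a^2}{r_a}\,e^{-2t\beta_a}\quad\forall\, t\ge0 .
$$
\end{enumerate}
\end{thmx}

For $C^1$-perturbations one may take $\alpha_\var=\var$ in (iii). Parts (i) and (ii) need none of the three hypotheses of \cite[Thm.~C]{BQWY}, namely synchronization, smoothness and non-degeneracy. They describe actual trajectories, and do not reproduce the fixed-time Taylor expansion given there. As a sample consequence, under (M) a DRN with $d=1$ has $\Psi_\var(0)=1/r+O(\var)$, whatever the perturbation. Durations of synchronized phases were considered earlier by Jarret \cite{J}, and jump-process limits for random metastable maps in \cite{GP2}.

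The orders $\sqrt\var$ in Theorem \ref{thmB}(i) and $\var$ in Theorem \ref{thmC}(ii) are optimal. One would like Theorem \ref{thmB}(ii) to hold for all ergodic noise. The last result shows that this is false, and that even the finiteness of $\Xi$ in (M) is needed.

\begin{thmx}\label{thmD}
There is a DRN with $k=3$, driven by an irreducible positive recurrent Markov chain with countably many states, and a Markov perturbation of it with the following properties. The matrix $P_\var(\om)$ is affine in $\var$ and depends on $\om_0$ only, $P_\var$ converges in distribution for every $\var$, and
$$
\liminf\nolimits_{\var\to0}\Psi_\var(0)=\tfrac12,\qquad\limsup\nolimits_{\var\to0}\Psi_\var(0)=1 .
$$
In particular, $p_\var$ does not converge in measure as $\var\to0$.
\end{thmx}

Section \ref{sec2} collects basic facts about attractors, invariant distributions and frequencies. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}, respectively. Section \ref{sec6} contains the example showing optimality and the proof of Theorem \ref{thmD}.

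\section{Basic properties of DRN and MRN}\label{sec2}

This section verifies the facts used in the Introduction. The first lemma is elementary. The partition of $S$ into the fibres of $\Pi(\om)$ is the synchronized partition of \cite{HQWYY}, and uniform conditional laws for non-synchronizing i.i.d.\ maps appear in \cite{Y}. Since the sets $T(n,\theta^{-n}\om)S$ decrease with $n$, the time
$$
N(\om)=\min\{n\ge1:T(n,\theta^{-n}\om)S=A(\om)\}
$$
is finite.

\begin{lemma}\label{lemstr}
For every DRN the following hold.
\begin{enumerate}
\item $r=\#A(\om)$ is a.e.\ constant, and $T(\om):A(\om)\to A(\theta\om)$ is a.e.\ bijective.
\item For a.e.\ $\om$, $T(n,\om)S=A(\theta^n\om)$ for all large $n$. Hence $\Pi(\om)$ is well defined, and $T(\om)\Pi(\om)=\Pi(\theta\om)T(\om)$.
\item $\hat\theta$ preserves $\hat\mu$ and has finitely many ergodic components, each with fibres of constant size. The invariant distributions of $T$ are exactly the $u_\pi$ with $\pi$ a probability vector.
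\end{enumerate}
\end{lemma}

\begin{proof}
Taking $n$ large in the definition of $A$ gives $T(\om)A(\om)=A(\theta\om)$. Thus $\#A(\theta\om)\le\#A(\om)$, and ergodicity yields (i).

Choose $L$ with $\mu\{N\le L\}>0$. For a.e.\ $\om$ there is $n\ge L$ with $N(\theta^n\om)\le L$. Then $T(n,\om)S=A(\theta^n\om)$, and the same holds at all later times. Together with (i), this proves (ii).

By (i), $\hat\theta$ is invertible and preserves $\hat\mu$. The fibre size of a $\hat\theta$-invariant set is $\theta$-invariant, hence constant. So every non-null invariant set has measure at least $1$, and there are at most $r$ ergodic components. An invariant distribution $p$ of $T$ satisfies $p(\om)=T(n,\theta^{-n}\om)p(\theta^{-n}\om)$ for all $n$, so it is carried by $A(\om)$. The function $(\om,j)\mapsto p(\om)_j$ is then $\hat\theta$-invariant, and therefore $p=u_\pi$. The converse is clear.
\end{proof}

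Stochastic matrices have norm $1$, so telescoping gives
\begin{equation}\label{eqtel}
|P_\var(n,\om)-T(n,\om)|\le n\var .
\end{equation}
Let $v'=P_\var(n,\theta^{-n}\om)v$ with $v\in\Sigma$ and $n\ge N(\om)$. Applying \eqref{eqtel} to the last $N(\om)$ steps shows that
\begin{equation}\label{eqoff}
\sum\nolimits_{j\notin A(\om)}v'_j\le\frac{\var N(\om)}2,\qquad|v'-\Pi(\om)v'|\le\var N(\om).
\end{equation}

For a stochastic matrix $M$, let $\varkappa(M)=\frac12\max_{i,j}|Me_i-Me_j|$ be its Dobrushin coefficient. It is submultiplicative, and $|Mv-Mv'|\le2\varkappa(M)$ for $v,v'\in\Sigma$. The next lemma is a variant of a result in \cite[Sec.~2]{BQWY}.

\begin{lemma}\label{lemcontr}
An MRN $P$ converges in distribution if and only if there are $n\in\N$, $c<1$ and a set $\Gamma$ of positive measure such that $\varkappa(P(n,\theta^{-n}\om))\le c$ for all $\om\in\Gamma$. In this case $P$ has a unique invariant distribution $p$, and $p$ is attracting. The exceptional null set depends only on $\Gamma$.
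\end{lemma}

\begin{proof}
Necessity is clear. For sufficiency, let the orbit of $\om$ visit $\Gamma$ infinitely often in both time directions. As $m\to\infty$, the products $P(m,\om)$ and $P(m,\theta^{-m}\om)$ contain arbitrarily many disjoint factors with $\varkappa\le c$. Hence their Dobrushin coefficients tend to $0$. The nested compact sets $P(m,\theta^{-m}\om)\Sigma$ therefore shrink to a point $p(\om)$. This $p$ is measurable, invariant and attracting, and any invariant distribution equals it.
\end{proof}

\begin{lemma}\label{lemfreq}
Let $P_\var$ converge in distribution. Then for a.e.\ $\om$ and all initial distributions, $\P_\om$-a.s.,
\begin{equation}\label{eqPsi}
\Psi_\var(m)=\int\sum\nolimits_jp_\var(\om)_j^2\;\P_\om\{X_l=Y_l\ \ \forall\, l\le m\mid X_0=Y_0=j\}\dd\mu .
\end{equation}
In particular, $\Psi_\var(0)=\int|p_\var|_2^2\dd\mu$.
\end{lemma}

\begin{proof}
For a.e.\ $\om$, the chain $Z=(X,Y)$ forgets its state at any given time, in total variation. So for a tail event $F$, the probability $\P_\om(F\mid Z_n=z)$ depends on neither $z$ nor $n$. By the Markov property and L\'evy's zero-one law, $\P_\om(F)$ is $0$ or $1$, and it is the same for all initial distributions.

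If $\om$ has law $\mu$ and $Z_0$ has conditional law $p_\var(\om)\otimes p_\var(\om)$, then $(\theta^n\om,Z_n)$ is stationary. By Birkhoff's theorem the frequency exists a.s. It is a tail variable, hence a function of $\om$ alone. This function is $\theta$-invariant, so it equals its mean, which is \eqref{eqPsi}.
\end{proof}

\section{Invariant distributions under ergodic extrinsic noise}\label{sec3}

This section proves Theorem \ref{thmA}. Assume that $G_\var\to G$ almost uniformly. Suppressing $\om$, write
$$
G_l=\iota_l^{-1}G(\theta^l\om)\iota_l,\qquad\Phi_l=\iota_l^{-1}\Pi(\theta^l\om):S\to A(\om)\qquad(l\in\Z).
$$
Apply Birkhoff's theorem to the invertible skew product on $\{(\om,i,j):i,j\in A(\om)\}$. It shows that $\bar G$ exists and is also the limit of the backward averages of $G_l$. Moreover, $\bar G(\om)_{ij}$ is the conditional expectation of $G(\om)_{ij}$ given the invariant sets, and
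\begin{equation}\label{eqequi}
\bar G(\theta\om)=\iota_1\bar G(\om)\iota_1^{-1}.
\end{equation}

\begin{lemma}\label{lemav}
Fix $t>0$ and let $n=\lfloor t/\var\rfloor$. Then, almost uniformly as $\var\to0$,
$$
\sup\nolimits_{v\in\Sigma}\big|P_\var(n,\theta^{-n}\om)v-e^{t\bar G(\om)}\Phi_{-n}v\big|\to0 .
$$
\end{lemma}

\begin{proof}
Fix $0<\de<1$. Choose $L$ and a set $\Gamma$ with $\mu(\Gamma)>1-\de$ on which $N\le L$ and, for all small $\var$, $|G_\var-G|\le\de$. Put $D_m=\sum_{l=-m}^{-1}(G_l-\bar G)$. By the theorems of Birkhoff and Egorov, there is $\Gamma'\subset\Gamma$ with $\mu(\Gamma')>1-\de$ such that, for all large $n$ and all $\om\in\Gamma'$,
$$
\max\nolimits_{m\le n}|D_m|\le\de n,\qquad\#\{-n\le l<0:\theta^l\om\notin\Gamma\}\le\de n .
$$

Let $\om\in\Gamma'$ and let $\var$ be small. Put $v_{-n}=v$, $v_{l+1}=P_\var(\theta^l\om)v_l$ and $w_l=\Phi_lv_l$. Since $\Phi_{l+1}T(\theta^l\om)=\Phi_l$,
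$$
w_{l+1}-w_l=\Phi_{l+1}\big(P_\var(\theta^l\om)-T(\theta^l\om)\big)v_l ,
$$
and so $|w_{l+1}-w_l|\le\var$. Replace $v_l$ on the right by $\iota_lw_l=\Pi(\theta^l\om)v_l$ and use \eqref{eqG}. This gives
$$
w_{l+1}=w_l+\var G_lw_l+\var\rho_l,\qquad|\rho_l|\le|v_l-\Pi(\theta^l\om)v_l|+|G_\var(\theta^l\om)-G(\theta^l\om)|\le4 .
$$
If $\theta^l\om\in\Gamma$ and $l\ge L-n$, then $|\rho_l|\le\var L+\de$ by \eqref{eqoff}. Hence $\var\sum_{l=-n}^{-1}|\rho_l|\le5t\de+(t+4)L\var$.

For $l\le0$ the matrices $U_l=e^{-l\var\bar G}$ are stochastic, and $|U_l-U_{l-1}|\le\var$. Also $|e^{\var\bar G}-I-\var\bar G|\le\var^2$. Therefore
$$
w_0-U_{-n}w_{-n}=\sum_{l=-n}^{-1}U_{l+1}\big(w_{l+1}-e^{\var\bar G}w_l\big)=\var\sum_{m=1}^nU_{1-m}(D_m-D_{m-1})w_{-m}+\rho,
$$
where $|\rho|\le5t\de+(t+4)L\var+t\var$. Summation by parts bounds the first term on the right by $\var\cdot\de n(1+2n\var)\le\de t(1+2t)$. Finally, $|v_0-w_0|\le\var L$ by \eqref{eqoff}, and $|U_{-n}-e^{t\bar G}|\le\var$.

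The supremum in the lemma is thus at most $(6t+2t^2)\de+O(\var)$, uniformly on $\Gamma'$. Apply this with $2^{-i}\de$ in place of $\de$, for all $i\in\N$, and intersect the resulting sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The generator $\bar G(\om)$ has a unique stationary probability vector, and $e^{t\bar G(\om)}w$ converges to it for every probability vector $w$. By \eqref{eqequi} this vector is an invariant distribution of $T$. By Lemma \ref{lemstr} it equals $u_\pi(\om)$ for some $\pi$. The quantity $\sup_w|e^{t\bar G}w-u_\pi|$ is $\theta$-invariant, hence constant, and it tends to $0$ as $t\to\infty$.

Ergodicity of $\hat\Om_a$ gives $\sum_{i\in A_b}\bar G_{ij}=Q_{ba}$ for $j\in A_a$. So for any probability vector $\pi'$, the masses that $e^{t\bar G}u_{\pi'}$ assigns to $A_1,\ldots,A_d$ form the vector $e^{tQ}\pi'$. Hence $e^{tQ}\pi'\to\pi$, and $\pi$ is the only probability vector with $Q\pi=0$.

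By Lemma \ref{lemav}, for every $0<\de<1$ there are $t>0$ and a set $\Gamma$ with $\mu(\Gamma)>1-\de$ such that, for all small $\var$ and $n=\lfloor t/\var\rfloor$,
$$
|P_\var(n,\theta^{-n}\om)v-u_\pi(\om)|\le\de\quad\forall\,\om\in\Gamma,\ v\in\Sigma .
$$
With $\de=\frac12$, Lemma \ref{lemcontr} yields (i), off a null set that does not depend on $\var$. Taking $v=p_\var(\theta^{-n}\om)$ then yields (ii).

Assertion (iii) follows from (i) and (ii) alone. Choose $\var_\de$ and $\Gamma$ with $\mu(\Gamma)>1-\de$ such that $|p_\var-u_\pi|<\de/4$ on $\Gamma$ for $\var<\var_\de$. The set $E_\de(\om)=\{n:\theta^n\om\in\Gamma\}$ has density $\mu(\Gamma)$. For large $n\in E_\de(\om)$, the laws of $X_n$ and $Y_n$ are within $\de/2$ of $u_\pi(\theta^n\om)$. Their inner product $\P_\om\{X_n=Y_n\}$ is therefore within $\de$ of $\sigma(\pi)$.

For the converse, define $P_\var'(\om)e_j=T(\om)(I+\var G(\om))e_j$ for $j\in A(\om)$, and $P'_\var(\om)e_j=T(\om)e_j$ otherwise. This is a Markov perturbation for which \eqref{eqG} gives exactly $G$. For $i\ne j$ the entry $G_{ij}$ is non-negative and has conditional expectation $\bar G_{ij}$. So, a.e., $\bar G(\om)_{ij}=0$ forces $(G_l)_{ij}=0$ for all $l$. Trajectories of $P'_\var$ started in different closed classes of $\bar G(\om)$ thus never meet.
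\end{proof}

\begin{remark}
For $r>1$, the waiting time in Theorem \ref{thmA}(iii) must be at least of order $1/\var$, by \eqref{eqtel}. For $r=1$ it can be chosen independently of $\var$, as in \cite{BQWY}. Indeed, \eqref{eqoff} gives $\P_\om\{X_n\ne Y_n\}\le\var N(\theta^n\om)$ as soon as $n\ge N(\theta^n\om)$.
\end{remark}

\section{Invariant distributions under Markovian extrinsic noise}\label{sec4}

This section proves Theorem \ref{thmB}, so (M) is assumed throughout. The plan is to cut time into independent blocks over which the DRN acts as one fixed map. The fluctuations caused by the blocks are then compared with those caused by the intrinsic noise. No estimate on the speed of mixing enters part (i). Unless stated otherwise, $C$ denotes a constant that depends only on $\mu$, $T$ and the exponents under consideration.

\begin{lemma}\label{lempast}
Every invariant distribution $p$ of $P_\var$ or of $T$ is a.e.\ equal to a function of $(\om_n)_{n<0}$.
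\end{lemma}

\begin{proof}
Approximate $p$ in $L^1$ by a function $p'$ of $\om_{-n},\ldots,\om_{n-1}$. Then $P_\var(n,\theta^{-n}\om)p'(\theta^{-n}\om)$ depends only on negative coordinates, and it is at least as close to $p$ in $L^1$. The same argument applies to $T$.
\end{proof}

The next lemma is the key estimate. A similar comparison of mean square error with dissipated variance was used by Frasca and Hendrickx \cite{FH} for randomized averaging algorithms. The proof uses Rosenthal's inequality \cite[Thm.~2.12]{HH}: for $q\ge2$ and finitely many martingale differences $\Delta_l$ with $\E[\Delta_l\mid\cG_l]=0$,
$$
\E\Big|\sum\nolimits_l\Delta_l\Big|^q\le C_q\,\E\Big(\sum\nolimits_l\E[\Delta_l^2\mid\cG_l]\Big)^{q/2}+C_q\sum\nolimits_l\E|\Delta_l|^q .
$$

\begin{lemma}\label{lemkey}
Let $(\zeta_n)_{n\in\Z}$ be i.i.d. Let $M_n=M(\zeta_n)$ be stochastic matrices, and let $v_n=v(\zeta_{n-1},\zeta_{n-2},\ldots)\in\Sigma$ satisfy $v_{n+1}=M_nv_n$. Put $\bar M=\E M_0$. Let $q\ge2$ be even, $0<\gamma\le1$ and $\phi:S\to S$. Suppose that, for all $j$, all $i\ne\phi(j)$ and $s\in\{2,q\}$,
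\begin{equation}\label{eqhyp}
\bar M_{\phi(j),j}\ge\tfrac12,\qquad\E\,(M_0)_{ij}^s\le\gamma^{s-1}\bar M_{ij}.
\end{equation}
Then $\|v_0-\E v_0\|_{L^q}\le C\sqrt\gamma$, where $C$ depends only on $k$ and $q$.
\end{lemma}

\begin{proof}
For a row vector $f\in[0,1]^k$, with squares taken entrywise, put
$$
V_j(f)=(f^2\bar M)_j-(f\bar M)_j^2=\frac12\sum\nolimits_{i,i'}\bar M_{ij}\bar M_{i'j}(f_i-f_{i'})^2\ge\frac12\sum\nolimits_i\bar M_{ij}(f_i-f_{\phi(j)})^2 .
$$
The inequality keeps only the terms with $i=\phi(j)$ or $i'=\phi(j)$. The variable $f(M_0-\bar M)e_j$ is the centred version of $\sum_{i\ne\phi(j)}(M_0)_{ij}(f_i-f_{\phi(j)})$. So for $s\in\{2,q\}$, \eqref{eqhyp} gives
\begin{equation}\label{eqone}
\E|f(M_0-\bar M)e_j|^s\le2^sk^{s-1}\gamma^{s-1}\sum\nolimits_i\bar M_{ij}|f_i-f_{\phi(j)}|^s\le C\gamma^{s-1}V_j(f).
\end{equation}

Now fix $f\in[0,1]^k$. For $l\le0$ let $f^{(l)}=f\bar M^{-l}\in[0,1]^k$, and let $\cG_l$ be generated by $(\zeta_n)_{n<l}$. Then $f^{(l)}v_l=\E[fv_0\mid\cG_l]$ is a martingale with increments $\Delta_l=f^{(l+1)}(M_l-\bar M)v_l$, $l<0$. By Jensen's inequality and \eqref{eqone},
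$$
\E[|\Delta_l|^s\mid\cG_l]\le C\gamma^{s-1}W_l,\qquad W_l:=\sum\nolimits_jV_j(f^{(l+1)})\,(v_l)_j .
$$
The non-negative, $\cG_l$-measurable variables $W_l$ satisfy
$$
W_l=\E\big[(f^{(l+1)})^2v_{l+1}\mid\cG_l\big]-(f^{(l)})^2v_l .
$$
Telescoping gives $\E[W_l+\cdots+W_{-1}\mid\cG_l]\le1$ for every $l<0$. Successive conditioning then yields, for $h\in\N$,
$$
\E\Big(\sum\nolimits_{l<0}W_l\Big)^h\le h!\sum\nolimits_{l_1\le\cdots\le l_h<0}\E[W_{l_1}\cdots W_{l_h}]\le h!\,.
$$
By Rosenthal's inequality, for every $l<0$,
$$
\E\big|fv_0-\E[fv_0\mid\cG_l]\big|^q\le C(\gamma^{q/2}+\gamma^{q-1})\le 2C\gamma^{q/2}.
$$
As $l\to-\infty$, the conditional expectation tends to $f\,\E v_0$, by reverse martingale convergence and Kolmogorov's zero-one law. Letting $f$ run through the coordinate vectors completes the proof.
\end{proof}

The blocks are constructed next. Call a finite word over $\Xi$ \emph{admissible} if it has positive probability, and let $T_w$ be the composition of the maps along a word $w$. By Lemma \ref{lemstr}, the image of $T_w$ has at least $r$ points for every admissible $w$, and exactly $r$ points for some $w$. By irreducibility, the latter word can be extended so that $ww$ is admissible. After replacing $w$ by a power, $\phi:=T_w$ is idempotent. Let $L$ be the length of $w$, and let $R=\phi(S)$, so that $\#R=r$.

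Consider the finite Markov chain
$$
y_n=(\om_n\cdots\om_{n+L-1},\ g_n,\ c_n),\qquad g_{n+1}=T(\om_n)\circ g_n,\quad c_{n+1}=c_n+1,
$$
where $g_n$ is a map $R\to S$ and $c_n\in\Z/L\Z$. Its state space $\mathcal Y$ is the set of states accessible from $y^*=(w,\mathrm{id}_R,0)$. This chain does not depend on the perturbation. Let $\tau=\min\{n\ge1:y_n=y^*\}$, and write $\E^*$ for expectation given $y_0=y^*$.

\begin{lemma}\label{lemreg}
The chain $(y_n)$ is irreducible on $\mathcal Y$. If $y_0=y^*$, then $T(\tau,\om)=\phi$, and the matrix $M=P_\var(\tau,\om)$ satisfies
\begin{equation}\label{eqtilt}
\E^*[\tau^sM_{ij}]\le C\,\E^*[M_{ij}]\quad\forall\, i,j\in S
\end{equation}
for each $s\in\N$, with $C$ independent of $\var$ and of the perturbation.
\end{lemma}

\begin{proof}
A finite path from $y^*$ is determined by an admissible word beginning with $w$. Extend this word to an admissible word $z$ that also ends with $w$. Then $T_z=\phi T_z\phi$ has at least $r$ points in its image, so it permutes $R$. Following the admissible word $z^{L\cdot r!}w$ therefore leads back to $y^*$. This proves irreducibility.

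If $y_0=y^*$, the clock $c_n$ forces $\tau\ge L$. Hence $T(\tau,\om)$ has $\phi$ as its first factor, and $T(\tau,\om)=T(\tau,\om)\phi=g_\tau\phi=\phi$.

To prove \eqref{eqtilt}, consider the homogeneous chain $Z_n=(y_n,X_n)$ on $\mathcal Y\times S$, with laws $\mathbf P_x$ and expectations $\mathbf E_x$. Let $F=\{X_\tau=i\}$ and $\psi(x)=\mathbf P_x(F)$. The two expectations in \eqref{eqtilt} are $\mathbf E_x[\tau^s;F]$ and $\psi(x)$, with $x=(y^*,j)$.

Let $K\in\N$ exceed $k\,(\#\mathcal Y)\max_{x}\mathbf E_x\tau$. It can be chosen independently of the perturbation, because $\tau$ depends only on $(y_n)$. For every $x$, the strong Markov property gives
\begin{align*}
\mathbf E_x[\tau;F]&=\sum\nolimits_{x'}\sum\nolimits_{n\ge0}\mathbf P_x\{Z_n=x',\,n<\tau\}\,\psi(x')\\
&\le\sum\nolimits_{x'}\mathbf P_x\{Z\text{ visits }x'\text{ before }\tau\}\,\psi(x')\,\mathbf E_{x'}\tau\le K\psi(x).
\end{align*}
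The last step uses that $\mathbf P_x\{Z\text{ visits }x'\text{ before }\tau\}\psi(x')\le\psi(x)$. Thus $\mathbf P_x(\tau>2K,\,F)\le\psi(x)/2$ for every $x$. Iterating with the Markov property gives $\mathbf P_x(\tau>2Kl,\,F)\le2^{-l}\psi(x)$ for all $l$, which implies \eqref{eqtilt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}{\rm(i)}]
It suffices to treat even $q$ and $\var$ below a threshold depending only on $q$, $\mu$ and $T$. Let $(y_n)_{n\in\Z}$ be stationary. Its first components form a stationary copy of the irreducible chain of $L$-words, so $\om$ has law $\mu$.

Given $y_0=y^*$, the excursions $\zeta_n$ from $y^*$ are i.i.d. Let $M_n$ be the product of the matrices $P_\var$ along the $n$-th excursion, and let $v_n$ be the value of $p_\var$ at its start. By Lemma \ref{lempast}, $v_n$ is a function of the earlier excursions. By \eqref{eqtel} and Lemma \ref{lemreg}, $|M_0-\phi|\le\var\tau$. Hence $|\bar M-\phi|\le C\var$, and for $i\ne\phi(j)$ and $s\in\{2,q\}$,
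$$
\E^*(M_0)_{ij}^s\le\var^{s-1}\,\E^*[\tau^{s-1}(M_0)_{ij}]\le(C\var)^{s-1}\bar M_{ij}.
$$
So Lemma \ref{lemkey} applies with $\gamma=C\var$. The vector $\bar v=\E^*v_0$ satisfies $\bar M\bar v=\bar v$, and thus $|\bar v-\phi\bar v|\le C\var$. Consequently,
\begin{equation}\label{eqsec}
\E^*|p_\var(\om)-\phi\bar v|^q\le C\var^{q/2}.
\end{equation}

Return to the stationary chain, and let $-\ell\le0$ be the time of its last visit to $y^*$ up to time $0$. The variable $\ell$ has finite moments of all orders, and $T(\ell,\theta^{-\ell}\om)$ agrees with $g_0$ on $R$. By \eqref{eqtel},
$$
|p_\var(\om)-g_0\phi\bar v|\le\var\ell+|p_\var(\theta^{-\ell}\om)-\phi\bar v| .
$$
By the Markov property and Lemma \ref{lempast}, the conditional law of $p_\var(\theta^{-\ell}\om)$ given $\ell$ is that of $v_0$. So \eqref{eqsec} yields $\|p_\var-g_0\phi\bar v\|_{L^q}\le C\sqrt\var$.

Finally, put $\tilde p(\om)=\E[g_0\phi\bar v\mid\om]$. Stationarity and $g_1=T(\om)g_0$ give $\tilde p(\theta\om)=T(\om)\tilde p(\om)$. By Lemma \ref{lemstr}, $\tilde p=u_{\pi'}$ for some $\pi'$. Conditional Jensen gives $\|p_\var-u_{\pi'}\|_{L^q}\le C\sqrt\var$. Since $|\pi^\var-\pi'|\le\|p_\var-u_{\pi'}\|_{L^1}$, the assertion follows.
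\end{proof}

The weights $\pi^\var$ can be found by linear algebra. Let $\om$ have law $\mu$, and let $X_0$ have conditional law $p_\var(\om)$. By Lemma \ref{lempast}, $(\om_n,X_n)$ is a stationary homogeneous Markov chain on $\Xi\times S$. It moves from $(\xi,j)$ to $(\xi',i)$ with probability $\mu(\om_1=\xi'\mid\om_0=\xi)\,P_\var(\xi)_{ij}$. Call it the \emph{averaged chain}, and let $\nu_\var$ be the law of $(\om_0,X_0)$. The same construction applies to $T$ and $u_a$; let $\cC_a$ be the support of the resulting law.

\begin{lemma}\label{lemweights}
The sets $\cC_1,\ldots,\cC_d$ are distinct closed communicating classes of the averaged chain of $T$. Moreover, $|\pi_a^\var-\nu_\var(\cC_a)|\le C\var$ and $0\le1-\sum_a\pi^\var_a\le C\var$.
\end{lemma}

\begin{proof}
The two-sided stationary chain associated with $u_a$ is the sequence $(\om_n,\iota_nj)_{n\in\Z}$, with $(\om,j)$ drawn from $\hat\Om_a$. It is ergodic, so $\cC_a$ is a single closed class. The sequence determines $(\om,j)$, so different values of $a$ give different laws, and hence different, disjoint classes.

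It follows that, for $j\in A(\om)$, the conditions $j\in A_a(\om)$ and $(\om_0,j)\in\cC_a$ are a.e.\ equivalent. By \eqref{eqoff}, both quantities in the lemma are at most $\var\int N\dd\mu$. This integral is finite, because $N(\om)\le n$ whenever $\om_{-n}\cdots\om_{-1}$ contains $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}{\rm(ii)}]
In this proof constants may depend on the perturbation. By analyticity, on some interval $(0,\var_0)$ each entry of each $P_\var(\xi)$ either vanishes identically or is bounded below by a positive multiple of a power of $\var$. Convergence in distribution for one $\var<\var_0$ provides an admissible word $z$ whose matrix product has a strictly positive row. So there are $c>0$ and $h\in\N$ such that this product has $\varkappa\le1-c\var^h$ for all $\var<\var_0$. Lemma \ref{lemcontr} now gives Theorem \ref{thmA}(i).

Since $p_\var$ is attracting, the law of the averaged chain at time $n$ tends to $\nu_\var$ whenever $\om_0$ has its stationary law. Hence $\nu_\var$ is the only stationary law of that chain. By Cramer's rule, its entries are quotients of analytic functions of $\var$. Being bounded, they extend analytically to $\var=0$. By Lemma \ref{lemweights}, $\pi^\var=\pi+O(\var)$ for a probability vector $\pi$. Part (i) then gives $\|p_\var-u_\pi\|_{L^q}\le C\sqrt\var$ for every $q$.

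Fix $0<\gamma<\frac12$ and put $\var_n=n^{-1/(h+1)}$. Then
$$
\mu\{|p_{\var_n}-u_\pi|>\var_n^\gamma\}\le C\var_n^{q(1/2-\gamma)},
$$
which is summable for large $q$. By the Borel--Cantelli lemma and Birkhoff's theorem, there are $c'>0$ and an a.e.\ finite measurable function $n_0(\om)$ with the following property. For $n\ge n_0(\om)$, we have $|p_{\var_n}(\om)-u_\pi(\om)|\le\var_n^\gamma$, and the word $\om_{-n}\cdots\om_{-1}$ contains at least $c'n$ disjoint copies of $z$. For such $n$ and $\var_{n+1}\le\var\le\var_n$,
\begin{align*}
|p_\var(\om)-p_{\var_n}(\om)|&\le|P_\var(n,\theta^{-n}\om)-P_{\var_n}(n,\theta^{-n}\om)|+2\varkappa\big(P_{\var_n}(n,\theta^{-n}\om)\big)\\
&\le Cn(\var_n-\var_{n+1})+2e^{-cc'n\var_n^h}\le C\var_n+2e^{-cc'/\var_n}.
\end{align*}
Thus $|p_\var(\om)-u_\pi(\om)|\le C\var^\gamma$ for all $\var\le\var_{n_0(\om)}$. This proves the stated rate and Theorem \ref{thmA}(ii). Assertion (iii) follows as in Section \ref{sec3}.
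\end{proof}

\section{Alternation and duration of synchrony}\label{sec5}

This section proves Theorem \ref{thmC}. The first step expresses $\Psi_\var$ through the accumulated probability of deviation,
$$
H_m(\om,j)=\sum\nolimits_{l=0}^{m-1}\eta_\var\big(\theta^l\om,T(l,\om)j\big).
$$

\begin{lemma}\label{lemH}
If $P_\var$ converges in distribution, then for all $m\ge0$,
$$
\Big|\Psi_\var(m)-\int\sum\nolimits_jp_\var(\om)_j^2\,e^{-2H_m(\om,j)}\dd\mu\Big|\le\var .
$$
\end{lemma}

\begin{proof}
Fix $(\om,j)$. Denote the terms of $H_m$ by $x_l\in[0,\var/2]$, and put $B_l=\prod_{n<l}(1-x_n)^2$. If $X_0=Y_0=j$, then $B_m$ is the probability that both trajectories follow $T$ for $m$ steps. To stay together in any other way, both must first deviate at the same step. This has probability at most
$$
\sum\nolimits_lB_lx_l^2\le\frac\var2\sum\nolimits_l(B_l-B_{l+1})\le\frac\var2 .
$$
Since $-x-x^2\le\log(1-x)\le-x$ on $[0,\frac12]$, also
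$$
0\le e^{-2H_m}-B_m\le\var H_me^{-2H_m}\le\frac\var2 .
$$
Insert these bounds into \eqref{eqPsi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The existence of $\Psi_\var(m)$ is Lemma \ref{lemfreq}.

(i) Suppose that $r_a=1$ and $\lambda_a^\var=0$, and write $A_a(\om)=\{J(\om)\}$. A trajectory that reaches the path $J(\theta^n\om)$ stays on it. So $p_\var=e_J$, and since $p_\var$ is attracting, both trajectories a.s.\ reach this path.

In general $\Psi_\var(0)=\int|p_\var|_2^2\dd\mu\ge1/k$. If $\Psi_\var(0)=1$, then $p_\var=e_J$ a.e.\ for some $J$, and $P_\var(\om)e_{J(\om)}=e_{J(\theta\om)}$. As $|P_\var-T|<2$, this forces $T(\om)J(\om)=J(\theta\om)$. The graph of $J$ is then a component with $r_a=1$ and $\lambda_a^\var=0$.

(ii) Let $\E_a$ denote the mean over $\hat\Om_a$. There, $H_m$ is an additive functional of the stationary irreducible chain on $\cC_a$, and this chain does not depend on the perturbation. The mean of $H_m$ is $h=m\lambda_a^\var$, and $\max_{\cC_a}\eta_\var\le C\lambda_a^\var$. The usual martingale decomposition for a finite irreducible chain gives
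$$
\E_a(H_m-h)^2\le Cm(\lambda_a^\var)^2\le C\var h .
$$
Put $Z=e^{-2H_m}-e^{-2h}$. Then
$$
|Z|\le\frac{4|H_m-h|}{1+h},\qquad\big|Z+2e^{-2h}(H_m-h)\big|\le\frac{8(H_m-h)^2}{1+h}.
$$
Indeed, if $H_m\ge h/2$ or $h\le1$, these bounds follow from Taylor's theorem. Otherwise both left sides are at most $1$, while $|H_m-h|\ge h/2\ge(1+h)/4$ and $(H_m-h)^2\ge(1+h)/8$. Consequently, uniformly in $m$,
$$
\E_aZ^2\le C\var,\qquad|\E_aZ|\le C\var .
$$

Write $p_\var(\om)_j=u_{\pi^\var}(\om)_j+x(\om,j)$. Theorem \ref{thmB}(i) gives $\int\sum_jx(\om,j)^2\dd\mu\le C\var$, and $\E_ax=0$ by the definition of $\pi^\var$. Expanding the square,
$$
\int\sum_jp_\var(\om)_j^2\,e^{-2H_m(\om,j)}\dd\mu=\sum_a\Big(\frac{(\pi_a^\var)^2}{r_a}\big(e^{-2m\lambda_a^\var}+\E_aZ\big)+2\pi_a^\var\,\E_a[xZ]\Big)+O(\var).
$$
By the Cauchy--Schwarz inequality, $|\E_a[xZ]|\le C\var$. Lemma \ref{lemH} now gives (ii).

(iii) Let $m=\lfloor t/\alpha_\var\rfloor$. In $L^1(\hat\mu)$, the distance between $H_m$ and $\alpha_\var\sum_{l<m}\beta\circ\hat\theta^l$ is at most $t\|\eta_\var/\alpha_\var-\beta\|_{L^1}$, which tends to $0$. By the mean ergodic theorem, $H_m\to t\beta_a$ in $L^1$ on $\hat\Om_a$. Since $p_\var\to u_\pi$ a.e.\ by Theorem \ref{thmA}, the claim follows from Lemma \ref{lemH}.
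\end{proof}

\section{Two examples}\label{sec6}

Both examples rest on one computation. Apply to distributions on $\{1,2\}$ a sequence of i.i.d.\ maps
\begin{equation}\label{eqmaps}
v\mapsto(1-g)v+ge_b ,
\end{equation}
where $b$ is uniform on $\{1,2\}$ and $g\in(0,1]$ is independent of $b$. The difference $x=v_1-v_2$ is sent to $(1-g)x\pm g$, with a fair sign. For the stationary solution, therefore,
\begin{equation}\label{eqx}
\E x=0,\qquad\E x^2=\frac{\E g^2}{2\,\E g-\E g^2},\qquad\E|v|_2^2=\frac{1+\E x^2}2 .
\end{equation}

For the first example, let $k=2$ and $T=\mathrm{id}$, and let the $\om_n$ be i.i.d.\ and uniform on $\{1,2\}$. Let $P_\var(\om)$ be the map \eqref{eqmaps} with $b=\om_0$ and $g=\var/2$. Then (M) holds, $r_1=r_2=1$ and $\pi^\var=(\frac12,\frac12)$. By \eqref{eqx},
$$
\|p_\var-u_{\pi^\var}\|_{L^2}^2=\frac\var{4-\var},\qquad\Psi_\var(0)-\sigma(\pi^\var)=\frac\var{2(4-\var)} .
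$$
So the orders in Theorems \ref{thmB}(i) and \ref{thmC}(ii) cannot be improved.

In the second example, passing between the two points of the attractor takes two rare events within one block of time, and the block lengths have a heavy tail.

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $h_i=2^{2^i}$ for $i\ge1$. Divide time into independent blocks. Each block has length $h_i$ with probability proportional to $h_i^{-3/2}$, and carries an independent uniform label $b\in\{1,2\}$. Let $\om_n=(b,l)$ record the current label and the number $l\ge1$ of steps left in the block. The mean block length is finite, so this Markov chain is irreducible and positive recurrent. Let $\mu$ be its stationary law.

Let $S=\{1,2,3\}$ and write $b'=3-b$. If $l>1$, let $T=\mathrm{id}$, and let $P_\var$ make each of the transitions $b'\to3$ and $3\to b$ with probability $\var/2$, leaving the state unchanged otherwise. If $l=1$, let $P_\var=T$ be the map that fixes $1$ and $2$ and sends $3$ to $b'$. This is a Markov perturbation, affine in $\var$, and $A(\om)=\{1,2\}$.

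At the start of a block all mass lies on $\{1,2\}$. A block of length $h$ acts on it by \eqref{eqmaps}, where $g=g_\var(h)$ is the probability of at least two successes in $h-1$ independent trials with success probability $\var/2$. Since $g>0$, $P_\var$ converges in distribution.

The blocks preceding the current one are independent of it. So the value of $p_\var$ at the start of the current block has the stationary law in \eqref{eqx}. By \eqref{eqtel}, $p_\var(\om)$ differs from this value by at most $\var$ times the age of the block, and the age is finite and does not depend on $\var$. With $\rho_\var=\E g^2/\E g\in(0,1]$, Lemma \ref{lemfreq} and \eqref{eqx} give
\begin{equation}\label{eqrho}
\Psi_\var(0)=\frac1{2-\rho_\var}+o(1)\qquad(\var\to0).
\end{equation}

Note that $g_\var(h)\le\var^2h^2$ always, and that $g_\var(h)\to1$ as $\var h\to\infty$. Also $g_\var(h)\ge c\,\var^2h^2$ whenever $h\ge4$ and $\var h\le1$. Here and below $c>0$ denotes an absolute constant.

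First take $\var=h_i^{-9/10}$ and let $i\to\infty$. Lengths $h\ge h_i$ have total probability at least $c\,h_i^{-3/2}$, and $g\to1$ uniformly on them. Shorter lengths contribute to $\E g$ at most
$$
O\big(\var^2h_{i-1}^{1/2}\big)=O\big(h_i^{-31/20}\big)=o\big(h_i^{-3/2}\big).
$$
Hence $\rho_\var\to1$.

Now take $\var=h_i^{-11/10}$. Lengths $h\le h_i$ have $g\le h_i^{-1/5}$, and longer ones have total probability $O(h_i^{-3})$. The length $h_i$ alone gives $\E g\ge c\,h_i^{-17/10}$. Hence
$$
\rho_\var\le h_i^{-1/5}+O\big(h_i^{-13/10}\big)\to0 .
$$

By \eqref{eqrho}, $\Psi_\var(0)$ has upper limit $1$ and lower limit $\frac12$. Since $\Psi_\var(0)=\int|p_\var|_2^2\dd\mu$, the distributions $p_\var$ cannot converge in measure.
\end{proof}

By symmetry, $\pi^\var\to(\frac12,\frac12)$ in this example. Along the first sequence $\Psi_\var(0)\to1$, so $p_\var$ stays away from $u_{\pi^\var}$. Thus Theorems \ref{thmB}(i) and \ref{thmC}(ii) fail here as well.

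\end{document}
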